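\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Van}{Van}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{A sharp growth condition for STFT phase retrieval on $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how large the open set on which a window's ambiguity function vanishes may be without destroying STFT phase retrieval on $L^2(\R^d)$. Sets of finite measure are known to be harmless. We prove that phase retrieval is possible whenever this set meets only $o(R^d)$ of the unit cubes within distance $R$ of the origin of $\R^{2d}$, and that $O(R^d)$ is not enough. The underlying uncertainty principle is local, and it also yields windows that do phase retrieval although their ambiguity functions vanish on an open set of positive density. In addition, we extend Bartusel's characterization of the recoverable signals to a larger class of windows and find the exact decay rate that guarantees it.
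\end{abstract}

\maketitle

\section{Introduction}

The short-time Fourier transform (STFT) of a signal $f\in L^2(\R^d)$ with respect to a window $0\neq g\in L^2(\R^d)$ is
\begin{equation*}
V_gf(x,\omega)=\int_{\R^d}f(t)\overline{g(t-x)}e^{-2\pi i t\cdot\omega}\,\mathrm{d}t\qquad(x,\omega\in\R^d).
\end{equation*}
The window \textit{does phase retrieval} if $|V_gf|$ determines every $f\in L^2(\R^d)$ up to a constant of modulus one. By the ambiguity function relation (cf.\ \cite{GKR} or \cite[Theorem 2.2.3]{Bar}),
\begin{equation}\label{eq:rel}
|V_gf|=|V_g\tilde f|\quad\Longleftrightarrow\quad \big(V_ff-V_{\tilde f}\tilde f\big)\cdot V_gg\equiv 0.
\end{equation}
All these functions are continuous, so the problem depends only on the \textit{open zero set}
\begin{equation*}
\ZZ(g):=\R^{2d}\setminus\supp V_gg.
\end{equation*}
It is classical that $g$ does phase retrieval if $\ZZ(g)$ is empty.

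Bartusel \cite[Theorem 5.1.13]{Bar} solved the problem for windows of exponential decay, and for one-sided windows on $\R$. For these, $\ZZ(g)$ is a union of whole fibres $\{x\}\times\R^d$, and a signal can be recovered exactly when its support is connected in a suitable sense. General windows behave differently. De Dios Pont, Jaming, Liehr and Taylor \cite{DJLT} recently constructed windows for which $\ZZ(g)$ is nonempty and bounded. They also proved that $g$ does phase retrieval whenever $\ZZ(g)$ is bounded or, more generally, of finite measure. For a finite-dimensional counterpart, see \cite{Bar2}.

The finite measure condition belongs to a family of uncertainty principles going back to Amrein, Berthier and Benedicks \cite{AB,Ben}. A nonzero STFT cannot be supported on a set of finite measure \cite{Jam,Jan,Wil}, and neither can a nonzero finite sum of STFTs \cite{NR,Vem}. Sets that become thin at infinity are treated in \cite{FG}.

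Our aim is to find the rate of growth at which $\ZZ(g)$ starts to obstruct phase retrieval. We will prove that
\begin{equation}\label{eq:main}
\vol\big((\ZZ(g)+B_1)\cap B_R\big)=o(R^d)\quad\Longrightarrow\quad g\text{ does phase retrieval},
\end{equation}
and that this is false with $O(R^d)$ in place of $o(R^d)$. No decay or regularity of the window is needed. The hypothesis says that $\ZZ(g)$ meets $o(R^d)$ of the roughly $R^{2d}$ unit cubes in $B_R$. It allows $\ZZ(g)$ to have infinite measure and to contain arbitrarily large balls.

\subsection{Structure of the paper}

Section \ref{sec:up} contains the main work. We show that the support of a nonzero finite sum of STFTs is at least $d$-dimensional at large scales, with uniform constants (Theorem \ref{thm:up}).

In Section \ref{sec:pr}, we deduce \eqref{eq:main} together with a criterion for well-separated holes (Theorem \ref{thm:pr}). We then extend Bartusel's characterization to all windows whose open zero set is bounded apart from whole fibres (Theorem \ref{thm:conn}), and we replace exponential decay by the optimal condition (Corollary \ref{cor:decay}). Example \ref{ex:sharp} shows that \eqref{eq:main} is sharp. Example \ref{ex:holes} provides windows doing phase retrieval for which $\ZZ(g)$ has infinite measure, and even positive density.

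A set of finite measure can meet every unit cube, so \eqref{eq:main} contains the boundedness criterion of \cite{DJLT} but not its finite measure version. Theorem \ref{thm:slow} shows that the two uncertainty principles cannot be merged: a nonzero STFT can live on the union of a set of finite measure and an arbitrarily sparse family of balls.

\subsection{Notation}

We write $B_R(z)$ for open Euclidean balls, $B_R:=B_R(0)$, and $\vol$ for Lebesgue measure. Supports are closed. We let $T_xf:=f(\cdot-x)$ and $\pi(x,\omega)f(t):=e^{2\pi i\omega\cdot t}f(t-x)$. The product $\xi\cdot w=\sum\xi_lw_l$ is bilinear, $e_1$ is the first unit vector, and $\T$ is the unit circle. The constants $C,C_1,C_2,\dots$ depend only on $d$.

\section{Supports of short-time Fourier transforms}\label{sec:up}

\subsection{An uncertainty principle}

This section is devoted to the following result.

\begin{theorem}\label{thm:up}
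There exist $c_d>0$ and, for every $\eps>0$, a radius $R_0=R_0(d,\eps)$ with the following property. Let $\tau=\sum_{l=1}^rV_{g_l}f_l\not\equiv0$, where $f_l,g_l\in L^2(\R^d)$. Then there is $z_0\in\R^{2d}$ such that
\begin{equation*}
v(\varrho):=\vol\big((\supp\tau+B_\eps)\cap B_\varrho(z_0)\big)
\end{equation*}
satisfies both of the following estimates.
\begin{enumerate}[a)]
\item For every $R\geq R_0$, there is $\varrho\in[R,R^2]$ with $v(\varrho)\geq \frac{c_d}{r}(\eps\varrho)^d$.
\item For every $\varrho\geq R_0$, we have $v(\varrho)\geq \frac{c_d}{r}(\eps\varrho/\log\varrho)^d$.
\end{enumerate}
\end{theorem}

As in \cite{AB}, we produce many independent functions with nearly the same support as $\tau$. We then bound their number by a trace, as in \cite{Lan}. The functions come from applying polynomials in $d$ creation operators, which do not enlarge supports. Degree $n$ gives about $n^d$ of them, so the exponent is the one in Bernstein's inequality for modules over the Weyl algebra \cite{Ber}. The difficulty is to concentrate that many functions in a ball of radius $O(n/\eps)$ without knowing anything about the decay of $\tau$.

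We work in the Fock space $\FF$ of entire functions $F$ of $\xi=(\zeta,\eta)\in\C^d\times\C^d$ for which
\begin{equation*}
\|F\|^2:=\int_{\C^{2d}}|F|_*^2<\infty,\qquad\text{where}\quad|F|_*(\xi):=|F(\xi)|e^{-\pi|\xi|^2/2}.
\end{equation*}
The following facts can be found in \cite[Sections 1.6 and 1.7]{Fol}. The monomials form an orthogonal basis with $\|\xi^\alpha\|^2=\alpha!\,\pi^{-|\alpha|}$. For $F\in\FF$, the function $|F|_*$ is bounded by $\|F\|$ and vanishes at infinity. The operators
\begin{equation*}
W(w)F(\xi):=e^{\pi\xi\cdot\overline w-\pi|w|^2/2}F(\xi-w)\qquad(w\in\C^{2d})
\end{equation*}
are unitary and translate $|F|_*$ by $w$. The Bargmann transform $\mathcal B:L^2(\R^{2d})\to\FF$ is unitary and respects tensor products. It maps Hermite functions to normalized monomials, and it turns $\pi(x,\omega)$ into a unimodular multiple of $W(x-i\omega)$.

For an entire function $F$, we denote by $F_j$ its homogeneous part of degree $j$. For $F=\mathcal B\kappa\in\FF$, we define
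\begin{equation*}
\tau[F](x,\omega):=\int_{\R^d}\kappa(t,t-x)e^{-2\pi it\cdot\omega}\,\mathrm dt
\end{equation*}
as a partial Fourier transform in the $L^2$ sense.

\begin{lemma}\label{lm:dict}
The map $F\mapsto\tau[F]$ is unitary from $\FF$ onto $L^2(\R^{2d})$ and has the following properties.
\begin{enumerate}[a)]
\item $V_gf$ corresponds to the product of the Bargmann transforms of $f$ (in $\zeta$) and of $\overline g$ (in $\eta$).
\item $|\tau[W(w)F]|$ is a translate of $|\tau[F]|$ by a vector of length at most $\sqrt2|w|$.
\item $\int|z|^2|\tau[F](z)|^2\,\mathrm dz\leq\sum_j(j+d)\|F_j\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Unitarity and a) are clear. Translating $\kappa$ by $(y,y')$ and modulating it by $(\nu,\nu')$ translates $|\tau[F]|$ by $(y-y',\nu+\nu')$, which gives b). The integral in c) equals
\begin{equation*}
\|(s-t)\kappa(s,t)\|_2^2+\tfrac1{4\pi^2}\|(\nabla_s+\nabla_t)\kappa\|_2^2.
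\end{equation*}
This is at most twice the quadratic form of $|s|^2+|t|^2-\Delta/(4\pi^2)$, an operator with eigenvalue $(j+d)/\pi$ on the Hermite functions of order $j$.
\end{proof}

For the rest of the section, $\eps>0$ is fixed. The word ``large'' always refers to a threshold depending only on $d$ and $\eps$.

\subsection{Polynomial multipliers}

A polynomial multiple of $F\in\FF$ need not lie in $\FF$. We look for many multiples whose growth is controlled by their size on a given ball.

\begin{definition}
Let $N\in\N$ and $R:=N/\eps$. An entire function $U$ on $\C^{2d}$ is called $N$-tame if
\begin{equation*}
|U|_*(\xi)\leq\big(4\max\{1,|\xi|/R\}\big)^N\max_{|\xi'|\leq R}|U|_*(\xi')\qquad\text{for all }\xi\in\C^{2d}.
\end{equation*}
\end{definition}

The next proof uses weighted Fekete points (cf.\ \cite{ST}). It also selects a good scale by following the growth of a determinant, a device familiar from the theory of harmonic functions of polynomial growth \cite{Li}. We keep the degree $m$ fixed while selecting the scale, and only afterwards pass to high degree by taking powers. This is what avoids a logarithmic loss in Theorem \ref{thm:up}~a).

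\begin{lemma}\label{lm:fekete}
Let $m\in\N$ be large, let $A$ be an integer with $1\leq A\leq\log_2m$, and put $L:=\lceil14A^{-1}\log_2m\rceil$. Suppose that $F\in\FF$ satisfies $|F|_*\leq|F(0)|=1$. Then there are $n\in\{m^2,2m^2,4m^2,\dots,2^{A-1}m^2\}$ and a vector space $\mathcal Q$ of polynomials in $\zeta\in\C^d$ such that
\begin{equation*}
\dim\mathcal Q\geq\frac{n^d}{2(d!)^2}
\end{equation*}
and $qF$ is $2Ln$-tame for every $q\in\mathcal Q$.
\end{lemma}

\begin{proof}
\textit{Step 1: Choice of the scale.} Let $M:=\binom{m+d}{d}$ and
\begin{equation*}
\Van(\zeta_1,\dots,\zeta_M):=\det(\zeta_i^\alpha)_{1\leq i\leq M,\,|\alpha|\leq m}\qquad(\zeta_i\in\C^d).
\end{equation*}
For $k\in\{m,2m,4m,\dots,2^Am\}$, put $R_k:=2Lkm/(3\eps)$. Since $m$ is large and $k\leq m^2$, we have $1\leq R_k\leq m^4$. Writing $\xi_i=(\zeta_i,\eta_i)$, define
\begin{align*}
w_k(\xi)&:=|F|_*(\xi)^{1/k}\max\{1,|\xi|/R_k\}^{-Lm},\\
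\Delta_k&:=\max_{\xi_1,\dots,\xi_M\in\C^{2d}}|\Van(\zeta_1,\dots,\zeta_M)|\prod_{i=1}^Mw_k(\xi_i).
\end{align*}
We have $|\Van|\leq M!\prod_i\max\{1,|\zeta_i|\}^m$ and $L>1$. Hence the maximum exists, and
\begin{equation*}
\Delta_k\leq(MR_k^m)^M\leq m^{5mM}.
\end{equation*}
For a lower bound, note that $|F|\leq5$ on the unit ball. The Schwarz lemma therefore gives $|F|_*\geq\frac12$ for $|\xi|\leq\frac1{20}$. Let $\eta_i=0$ and let $\zeta_i$ range over the polydisc of radius $r_0:=1/(20\sqrt d)$. The polynomial $\Van$ has degree at most $mM$ and a coefficient of modulus one, so Cauchy's inequality yields
\begin{equation*}
\Delta_k\geq(r_0^m/2)^M\geq m^{-mM}.
\end{equation*}

Choose a maximizing configuration for each $k$. Because $|F|_*\leq1$, we have $w_{2k}\geq w_k$ everywhere, and $w_{2k}(\xi)\geq2^{Lm}w_k(\xi)$ for $|\xi|\geq2R_k$. If more than half of the points for $k$ lie outside $B_{2R_k}$, it follows that $\Delta_{2k}\geq2^{LmM/2}\Delta_k$. This cannot happen at all $A$ steps, as $2^{ALmM/2}\geq m^{7mM}$. We may thus fix $k\leq2^{A-1}m$ whose maximizing points $\xi_1,\dots,\xi_M$ satisfy
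\begin{equation*}
\#I\geq M/2,\qquad\text{where}\quad I:=\{i:|\xi_i|<2R_k\}.
\end{equation*}
Put $n:=km$ and $\mu(\xi):=\max\{1,|\xi|/R_k\}$.

\textit{Step 2: The space $\mathcal Q$.} Let $\ell_i(\zeta)$ be the determinant obtained from $\Van(\zeta_1,\dots,\zeta_M)$ by replacing $\zeta_i$ with $\zeta$, divided by $\Van(\zeta_1,\dots,\zeta_M)$. Then $\ell_i(\zeta_j)=\delta_{ij}$, and maximality gives $|\ell_i(\zeta)|w_k(\xi)\leq w_k(\xi_i)$ for all $\xi=(\zeta,\eta)$. Taking $k$-th powers, we see that $U^{(i)}:=\ell_i^kF/|F|_*(\xi_i)$ satisfies
\begin{equation}\label{eq:peak}
|U^{(i)}|_*(\xi_i)=1,\qquad|U^{(i)}|_*(\xi)\leq\big(\mu(\xi)/\mu(\xi_i)\big)^{Ln}.
\end{equation}
Let $\mathcal Q$ consist of the polynomials $q$ for which $U:=qF$ has the form
\begin{equation*}
U=\sum_{i\in I}\sum_{|\alpha|<k}c_{i,\alpha}(\zeta-\zeta_i)^\alpha\,U^{(i)}\qquad(c_{i,\alpha}\in\C).
\end{equation*}
For $i\in I$, we have $|\zeta-\zeta_i|\leq3R_k\mu(\xi)$. Since $k\geq m$ and $m$ is large, this gives
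\begin{equation}\label{eq:upper}
|U|_*\leq Mk^d(3R_k)^k\|c\|_\infty\,\mu^{k+Ln}\leq2^n\|c\|_\infty\,\mu^{(L+1)n}.
\end{equation}

\textit{Step 3: Recovering the coefficients.} Let $a:=\max_{|\xi|\leq3R_k}|U|_*(\xi)$ and fix $i\in I$. For entire $G$ and $y\in\C^d$, put
\begin{equation*}
G^\sharp(y):=G(\zeta_i+y,\eta_i)e^{-\pi y\cdot\overline{\zeta_i}-\pi|\xi_i|^2/2}.
\end{equation*}
This function is entire, and $|G^\sharp(y)|=|G|_*(\zeta_i+y,\eta_i)e^{\pi|y|^2/2}$. The last expression in \eqref{eq:peak} is at most
\begin{equation*}
\exp(Ln|\xi-\xi_i|/R_k)=\exp(3\eps|\xi-\xi_i|/2).
\end{equation*}
For $|y|\leq1/m$, we thus have $|U^{(i)\sharp}(y)|\leq2$, and also $|U^\sharp(y)|\leq2a$. Since $|U^{(i)\sharp}(0)|=1$, the Schwarz lemma shows that $|U^{(i)\sharp}(y)|\geq\frac12$ for $|y|\leq1/(6m)$. On this ball, $U^\sharp/U^{(i)\sharp}$ is holomorphic and bounded by $4a$. For $j\neq i$, the function $U^{(j)\sharp}$ vanishes at $0$ to order at least $k$. Therefore
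\begin{equation*}
U^\sharp(y)/U^{(i)\sharp}(y)=\sum_{|\alpha|<k}c_{i,\alpha}y^\alpha+O(|y|^k),
\end{equation*}
and Cauchy's inequality gives
\begin{equation}\label{eq:lower}
\|c\|_\infty\leq4a(6m\sqrt d)^k\leq2^na.
\end{equation}
In particular, $c\mapsto q$ is injective, so that
\begin{equation*}
\dim\mathcal Q\geq\frac12\binom{m+d}{d}\binom{k-1+d}{d}\geq\frac{n^d}{2(d!)^2}.
\end{equation*}
Finally, \eqref{eq:upper} and \eqref{eq:lower} yield
\begin{equation*}
|U|_*(\xi)\leq4^na\big(3\max\{1,|\xi|/(3R_k)\}\big)^{(L+1)n}.
\end{equation*}
As $3R_k=2Ln/\eps$ and $L+2\leq2L$, the function $U$ is $2Ln$-tame.
\end{proof}

\subsection{Localization}

Next, we cut off a tame function at the cost of a small enlargement of the support. We use a high power of an averaging operator, in analogy with the construction of cutoff functions by repeated convolution \cite[Sections 1.3 and 1.4]{Hor}.

For $\chi\in C_c^\infty(\C^{2d})$ and entire $U$, define the entire function
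\begin{equation*}
\Psi_\chi U(\xi):=\int_{\C^{2d}}\chi(w)\,W(w)U(\xi)\,\mathrm dw.
\end{equation*}
On $\FF$, this is a Bochner integral, and the operator has norm at most $\|\chi\|_1$. Integration by parts shows that, for every entire $U$,
\begin{equation}\label{eq:parts}
\begin{aligned}
\Psi_\chi(\xi_lU)&=\Psi_{\chi'}U,&\qquad\chi'&:=-\tfrac1\pi\partial_{\overline{w_l}}\chi-\tfrac12w_l\chi,\\
\Psi_\chi(\partial_lU)&=\Psi_{\chi''}U,&\chi''&:=\partial_{w_l}\chi-\tfrac\pi2\overline{w_l}\chi.
\end{aligned}
\end{equation}
Here $\xi_l$ and $w_l$ denote coordinates.

Fix a radial function $0\leq\chi_0\in C_c^\infty(\C^d)$ with integral one and support in $B_{1/200}$. Given a large integer $N$, we set
\begin{equation*}
R:=N/\eps,\qquad J:=64R^2,\qquad\chi(w',w''):=R^{4d}\chi_0(Rw')\chi_0(Rw''),
\end{equation*}
and $\Psi:=\Psi_\chi$. Since $\chi(e^{it}w)=\chi(w)$, the operator $\Psi$ commutes with $U\mapsto U(e^{it}\,\cdot)$. Hence $(\Psi U)_j=\Psi U_j$.

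\begin{lemma}\label{lm:psi}
Let $V$ be a homogeneous polynomial of degree $j$.
\begin{enumerate}[a)]
\item We have $\|\Psi V\|\leq C_1(1+j/J)^{-1}\|V\|$.
\item If $j\leq J$, then $\|\Psi V\|\geq\frac12\|V\|$.
\end{enumerate}
\end{lemma}

\begin{proof}\mbox{}
\begin{enumerate}[a)]
\item Euler's identity $jV=\sum_l\xi_l\partial_lV$ and \eqref{eq:parts} give $j\Psi V=\Psi_{\tilde\chi}V$ with $\|\tilde\chi\|_1\leq CR^2$. Combine this with $\|\Psi V\|\leq\|V\|$.
\item The unitary group $t\mapsto W(tw)$ has the generator $\pi\overline w\cdot\xi-w\cdot\partial$. By the formula for the norms of the monomials, each of its two terms has norm at most $|w|\sqrt{\pi(j+1)}$ on homogeneous polynomials of degree $j$. On the support of $\chi$, we have $|w|\leq1/(128R)$, and hence
\begin{equation*}
\|W(w)V-V\|\leq2|w|\sqrt{2\pi J}\,\|V\|\leq\tfrac12\|V\|.
\end{equation*}
Integrating against $\chi$ proves the claim.\qedhere
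\end{enumerate}
\end{proof}

\begin{lemma}\label{lm:loc}
Let $N$ be large and let $U\not\equiv0$ be $N$-tame. Then $G:=\Psi^{2N}U$ is a nonzero element of $\FF$, and
\begin{equation*}
\int_{B_{C_2R}}|\tau[G]|^2\geq\tfrac12\|\tau[G]\|_2^2.
\end{equation*}
\end{lemma}

\begin{proof}
We normalize $U$ by $\max_{|\xi|\leq R}|U|_*(\xi)=1$. Let $j\geq1$ and $s:=\sqrt{j/\pi}$, so that $\max\{1,s/R\}\leq5(1+j/J)^{1/2}$. By Cauchy's inequality and tameness,
\begin{equation*}
\max_{|\xi|=s}|U_j|\leq\max_{|\xi|=s}|U|\leq e^{j/2}\,20^N(1+j/J)^{N/2}.
\end{equation*}
Moreover,
\begin{equation*}
e^j\int_{\C^{2d}}(|\xi|/s)^{2j}e^{-\pi|\xi|^2}\,\mathrm d\xi=\frac{e^j(j+2d-1)!}{j^j(2d-1)!}\leq C(j+1)^{2d}.
\end{equation*}
As $J=64N^2/\eps^2$ and $N$ is large, we obtain
\begin{equation}\label{eq:Uj}
\|U_j\|\leq21^N(1+j/J)^N.
\end{equation}
This trivially holds for $j=0$ as well.

For $|\xi|\leq R$ and $j>J$, the Cauchy--Schwarz inequality and $e^3\pi<64$ give
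\begin{equation*}
|U_j(\xi)|\leq\big((\pi R^2)^j/j!\big)^{1/2}\|U_j\|\leq e^{-j}\|U_j\|.
\end{equation*}
By \eqref{eq:Uj}, these terms sum to at most $21^N\sum_{j>J}e^{-j/2}\leq\frac12$. Evaluating $U$ at a point with $|\xi|\leq R$ and $|U|_*(\xi)=1$, we conclude that $\|\sum_{j\leq J}U_j\|\geq\frac12$.

Lemma \ref{lm:psi} and \eqref{eq:Uj} now show that
\begin{equation*}
\|G_j\|\leq(21C_1^2)^N(1+j/J)^{-N}\qquad\text{and}\qquad\|G\|\geq\tfrac12\,4^{-N}.
\end{equation*}
Thus $0\neq G\in\FF$, and $\|G_j\|\leq C_3^N(1+j/J)^{-N}\|G\|$ for some $C_3\geq1$. For $j>C_3^2J$, this implies $\|G_j\|^2\leq(1+j/J)^{-N}\|G\|^2$. For large $N$, we have $\sum_{j>J}(j+d)(1+j/J)^{-N}\leq1$, and therefore
\begin{equation*}
\sum_j(j+d)\|G_j\|^2\leq(C_3^2J+d+1)\|G\|^2\leq CR^2\|G\|^2.
\end{equation*}
It remains to apply Lemma \ref{lm:dict}~c) and Chebyshev's inequality.
\end{proof}

\subsection{Counting dimensions}

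We can now combine the two constructions.

\begin{proof}[Proof of Theorem \ref{thm:up}]
Write $\tau=\tau[F]$. After applying a suitable $W(w)$ and multiplying by a constant, we may assume that $|F|_*\leq|F(0)|=1$. This translates $\supp\tau$, and $F$ remains a sum of $r$ products of a function of $\zeta$ and a function of $\eta$. It therefore suffices to prove the estimates with $z_0=0$ under this normalization.

Let $m,A,L,n$ and $\mathcal Q$ be as in Lemma \ref{lm:fekete}. Put $N:=2Ln$, $R:=N/\eps$, $\varrho:=C_2R$ and
\begin{equation*}
\mathcal E:=\big\{\tau[\Psi^{2N}(qF)]:q\in\mathcal Q\big\}.
\end{equation*}
This space has three properties.

First, Lemma \ref{lm:loc} shows that $\dim\mathcal E=\dim\mathcal Q$, and that each $\sigma\in\mathcal E$ has at least half of its squared norm in $B_\varrho$.

Second, each $\sigma\in\mathcal E$ is supported in $\supp\tau+B_\eps$. Indeed, \eqref{eq:parts} gives $\Psi^{2N}(qF)=\Psi^{2N-1}\Psi_{\chi_q}F$ for some $\chi_q$ with $\supp\chi_q\subseteq\supp\chi$. By Lemma \ref{lm:dict}~b), each of these $2N$ operators enlarges the support by at most $1/(100R)$, and $2N/(100R)<\eps$.

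Third, $|\sigma(z)|^2\leq r\|\sigma\|_2^2$ for all $\sigma\in\mathcal E$ and $z\in\R^{2d}$. To see this, note that $\Psi$ is the tensor product of an operator in $\zeta$ and an operator in $\eta$, while $q$ depends only on $\zeta$. By Lemma \ref{lm:dict}~a), there is thus an orthonormal system $(g_l')$ of at most $r$ functions, independent of $q$, such that $\sigma=\sum_lV_{g_l'}h_l$ with $h_l\in L^2(\R^d)$. Now $|\sigma(z)|\leq\sum_l\|h_l\|_2$ and $\|\sigma\|_2^2=\sum_l\|h_l\|_2^2$.

Let $(\sigma_i)$ be an orthonormal basis of $\mathcal E$. The third property says that $\sum_i|\sigma_i|^2\leq r$ pointwise. Integrating over $(\supp\tau+B_\eps)\cap B_\varrho$ and using the first two, we get
\begin{equation}\label{eq:count}
r\,v(\varrho)\geq\frac{\dim\mathcal E}2\geq\frac{n^d}{4(d!)^2}=\frac1{4(d!)^2}\Big(\frac{\eps\varrho}{2C_2L}\Big)^d.
\end{equation}

For a), let $R'$ be large and choose $m:=\lceil(R')^{3/5}\rceil$ and $A:=\lfloor\log_2m\rfloor$. Then $14\leq L\leq15$ and $m^2\leq n\leq m^3$. Hence $\varrho\in[R',(R')^2]$, and \eqref{eq:count} is the desired estimate.

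For b), choose $A:=1$. Then \eqref{eq:count} holds at the radii $\varrho_m=2C_2Lm^2/\eps$, where $L=\lceil14\log_2m\rceil$. For large $m$, we have $L\leq C\log\varrho_m$ and $\varrho_m\leq\varrho_{m+1}\leq2\varrho_m$. Since $v$ is nondecreasing, b) follows.
\end{proof}

\section{STFT phase retrieval with general windows}\label{sec:pr}

\subsection{Windows with sparse holes}

The following theorem is our main result on phase retrieval. Its first condition contains \eqref{eq:main}.

\begin{theorem}\label{thm:pr}
A window $0\neq g\in L^2(\R^d)$ does phase retrieval under each of the following conditions.
\begin{enumerate}[a)]
\item For some $\eps>0$,
\begin{equation*}
\limsup_{R\to\infty}\frac{\vol\big((\ZZ(g)+B_\eps)\cap B_R\big)}{(\eps R)^d}<\frac{c_d}2.
\end{equation*}
\item We have
\begin{equation*}
\liminf_{R\to\infty}\frac{\vol\big((\ZZ(g)+B_1)\cap B_R\big)}{(R/\log R)^d}=0.
\end{equation*}
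\item $\ZZ(g)$ is covered by balls of some radius $D$ whose centres have mutual distances at least $P(d,D)$, a constant depending only on $d$ and $D$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $|V_gf|=|V_g\tilde f|$ and $\tau:=V_ff-V_{\tilde f}\tilde f$. If $\tau\equiv0$, then $f(s)\overline{f(t)}=\tilde f(s)\overline{\tilde f(t)}$ almost everywhere, and so $\tilde f\in\T f$.

Suppose that $\tau\not\equiv0$. By \eqref{eq:rel}, the open set $\{\tau\neq0\}$ lies in $\ZZ(g)$. Hence $\supp\tau+B_\eps\subseteq\ZZ(g)+B_\eps$, and Theorem \ref{thm:up} applies with $r=2$. Since $B_\varrho(z_0)\subseteq B_{\varrho+|z_0|}$, its two parts contradict a) and b), respectively.

For c), choose $R\geq R_0(d,1)$ with $\frac{c_d}2R^d>\vol B_{D+1}$, and let $P(d,D):=2(R^2+D+1)$. A ball of radius at most $R^2$ then meets $\ZZ(g)+B_1$ in a set of measure at most $\vol B_{D+1}$. This contradicts Theorem \ref{thm:up}~a).
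\end{proof}

\subsection{Bounded holes and connectivity}

We turn to windows that may fail to do phase retrieval, and recall the terminology of \cite{Bar}. The set of \textit{admissible translations}
\begin{equation*}
X:=\{x\in\R^d:g\cdot\overline{T_xg}\not\equiv0\}
\end{equation*}
is open and symmetric, and it contains $0$. Let $C^*(f)$ be the set of Lebesgue density points of $\{f\neq0\}$. Two points of $C^*(f)$ lie in the same \textit{$X$-component} if they are joined by a finite chain in $C^*(f)$ with all steps in $X$. The signal is \textit{$X$-connected} if there is at most one component.

Outside $X\times\R^d$, the function $V_gg$ vanishes on whole fibres. The remaining part of the open zero set is
\begin{equation*}
H(g):=\ZZ(g)\cap(X\times\R^d).
\end{equation*}
The windows in \cite[Theorem 5.1.13]{Bar} have $H(g)=\emptyset$ by \cite[Theorem 5.1.8]{Bar}. That theorem is therefore a special case of the next one.

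\begin{theorem}\label{thm:conn}
Suppose that $H(g)$ is bounded, and let $f,\tilde f\in L^2(\R^d)$. Then the following are equivalent.
\begin{enumerate}[(i)]
\item $|V_gf|=|V_g\tilde f|$.
\item $f\cdot\overline{T_xf}=\tilde f\cdot\overline{T_x\tilde f}$ almost everywhere, for every $x\in X$.
\item $C^*(f)=C^*(\tilde f)$, and on each $X$-component, $\tilde f$ agrees almost everywhere with a constant unimodular multiple of $f$.
\end{enumerate}
In particular, $|V_gf|$ determines $f$ up to a global phase if and only if $f$ is $X$-connected.
\end{theorem}

\begin{proof}
The equivalence of (ii) and (iii) is the phase propagation argument of \cite[Section 5]{Bar}. It holds for every open symmetric set $X\ni0$, and we include a short proof. The components are relatively open in $C^*(f)$, so there are only countably many. If $t,t-x\in C^*(f)$ and $x\in X$, both points lie in the same component. Thus (iii) implies (ii).

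Assume (ii). Taking $x=0$ shows that $C^*(f)=C^*(\tilde f)$ and that $\gamma:=\tilde f/f$ is unimodular almost everywhere on this set. By Fubini's theorem, $\gamma(s)=\gamma(t)$ for almost all $(s,t)\in C^*(f)^2$ with $s-t\in X$. Given $s_0,t_0\in C^*(f)$ with $s_0-t_0\in X$, choose balls around them whose difference set lies in $X$. Both balls meet $C^*(f)$ in positive measure, so $\gamma$ equals one and the same constant almost everywhere on both intersections. The case $s_0=t_0$ shows that $\gamma$ has a locally constant representative. The general case shows that this representative is constant on components, which is (iii).

By \eqref{eq:rel}, (ii) implies (i). Now assume (i), and put
\begin{equation*}
\kappa(s,t):=f(s)\overline{f(t)}-\tilde f(s)\overline{\tilde f(t)},\qquad\kappa_x(t):=\kappa(t,t-x).
\end{equation*}
For $x\in X$, \eqref{eq:rel} shows that $\widehat{\kappa_x}(\omega)=0$ unless $(x,\omega)\in H(g)$. If $g$ has compact support, then $V_gg(x,\cdot)$ is real analytic, so $H(g)=\emptyset$ and (ii) follows. We may thus assume that $C^*(g)$ is unbounded.

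Let $H(g)\subseteq B_R$ and $x\in X$. If $|x|>R$, then $\kappa_x=0$. In any case $\kappa_x\in L^1(\R^d)$ is bandlimited, and hence
\begin{equation}\label{eq:dich}
\text{either}\quad\kappa_x=0\ \text{ a.e.}\qquad\text{or}\qquad\kappa_x\neq0\ \text{ a.e.}
\end{equation}
Pick $y_1,y_2,y_3\in C^*(g)$ with mutual distances greater than $R$. Differences of density points belong to $X$. So there is $\delta>0$ such that, for $|x|<\delta$, all points $y_i-y_j+x$ lie in $X$, and those with $i\neq j$ have length greater than $R$. For such $x$, the $3\times3$ matrix with entries
\begin{equation*}
\kappa(t+y_i,t+y_j-x)=\kappa_{y_i-y_j+x}(t+y_i)
\end{equation*}
is diagonal for almost every $t$. Its rank is at most two, so $\prod_i\kappa_x(t+y_i)=0$ almost everywhere. By \eqref{eq:dich}, $\kappa_x=0$ for $|x|<\delta$.

Consequently, (iii) holds with $B_\delta$ in place of $X$. If $f\neq0$ almost everywhere, this gives $\tilde f\in\T f$, and (ii) follows. Otherwise, $f$ and $\tilde f$ vanish on a common set of positive measure. Every $\kappa_x$ vanishes there too, and (ii) follows from \eqref{eq:dich}.
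\end{proof}

Two classical theorems now tell us exactly how far exponential decay can be relaxed. Let $\theta:[0,\infty)\to[0,\infty)$ be nondecreasing, and consider the condition
\begin{equation}\label{eq:log}
\int_1^\infty\frac{\theta(t)}{t^2}\,\mathrm dt=\infty.
\end{equation}
If \eqref{eq:log} holds and $0<\int_\R|h(t)|e^{\theta(|t|)}\,\mathrm dt<\infty$, then $\widehat h$ vanishes on no interval (Levinson's theorem). If \eqref{eq:log} fails, there is an entire function $b\not\equiv0$ of exponential type with $|b(t)|\leq e^{-\theta(|t|)}$ on $\R$. See \cite[Chapters VII and IV]{Koo}.

\begin{corollary}\label{cor:decay}
The conclusion of Theorem \ref{thm:conn} holds for all windows with $\int_{\R^d}|g(t)|^2e^{\theta(|t|)}\,\mathrm dt<\infty$ if and only if $\theta$ satisfies \eqref{eq:log}.
\end{corollary}

\begin{proof}
Assume \eqref{eq:log}. The function $h:=g\cdot\overline{T_xg}$ is integrable against $e^{\theta(|t|)/2}$. If $\widehat h$ vanishes on a cube, then Levinson's theorem, applied in one coordinate after the other, gives $h=0$. Hence $H(g)=\emptyset$.

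If \eqref{eq:log} fails, choose $b$ as above for the weight $\theta(\sqrt d\,t)+\log(1+t)$, and let $g(t):=\prod_jb(t_j)$. This window has the required decay. It is nonzero almost everywhere, so $X=\R^d$ and every signal is $X$-connected. But $g$ is bandlimited. If nonzero $f_1,f_2$ have compact spectra that are far apart, then $V_gf_1\cdot V_gf_2\equiv0$, and $f_1+f_2$ cannot be distinguished from $f_1-f_2$.
\end{proof}

\subsection{Examples}

We first show that Theorem \ref{thm:pr}~a) is optimal for every $d$ and every $\eps$, up to the value of $c_d$.

\begin{example}\label{ex:sharp}
For every $\eps>0$, there is a window $g$ that does not do phase retrieval and satisfies $\vol((\ZZ(g)+B_\eps)\cap B_R)\leq C(\eps R)^d$ for all $R>0$.
\end{example}

\begin{proof}
Let $x_0:=2\eps e_1$ and $O:=B_\eps(x_0)\cup B_\eps(-x_0)\subseteq\R^d$. Choose a dense sequence $(x_j)_{j\geq1}$ in $\R^d\setminus\overline O$, and let
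\begin{equation*}
E:=\bigcup_{j\geq1}\big(B_{r_j}(t_j)\cup B_{r_j}(t_j+x_j)\big).
\end{equation*}
Here $0<2r_j<\min\{\eps,\operatorname{dist}(x_j,O)\}$, and $t_j$ is chosen so that the $j$-th pair of balls has distance greater than $3\eps$ from all earlier pairs.

For $g(t):=e^{-|t|^2}\mathbf 1_E(t)$, the set $X=E-E$ misses $O$ and contains every $x_j$. Since $g$ decays exponentially, $H(g)=\emptyset$. It follows that $\ZZ(g)=O\times\R^d$, which gives the volume bound. The indicator function of $B_{\eps/2}\cup B_{\eps/2}(x_0)$ is not $X$-connected, so $g$ does not do phase retrieval.
\end{proof}

Next, we construct windows with infinitely many holes of a fixed size. The idea of destroying periodicity in the frequency variable by an irrational translate of a lattice is taken from \cite{DJLT}. We write $Q_t:=(-t,t)^d$ and fix $\delta:=10^{-3}$.

\begin{lemma}\label{lm:holes}
Let $K\subseteq\Z^d$ be such that $I:=\Z^d\setminus(K-K)$ is contained in $2\Z^d$. Let $\vartheta\in(0.3,0.35)^d$ and $\Gamma:=\{a\in\Z^d:a\cdot\vartheta\in\pm\vartheta_1+\Z\}$. Then there is a window $g$ with
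\begin{equation*}
(I+Q_\delta)\times(\Gamma+Q_{1/4})\subseteq\ZZ(g)\subseteq(I+\overline{Q_\delta})\times(\Gamma+\overline{Q_{1/2}}).
\end{equation*}
\end{lemma}

\begin{proof}
Denote the left- and right-hand sets by $Z_1$ and $Z_2$. We construct a closed subspace $\mathcal V\subseteq L^2(\R^d)$ on which the sesquilinear form $(h,h')\mapsto V_{h'}h(z)$ is zero for every $z\in Z_1$ and nonzero for every $z\notin Z_2$. This is enough: by polarization, $\{g\in\mathcal V:V_gg(z)\neq0\}$ is open and dense in $\mathcal V$ for $z\notin Z_2$, and we can apply Baire's theorem to a countable dense set of such points.

Let $Y:=\{0,\vartheta,-\vartheta\}+\Z^d$ and $Q:=Q_{(1-\delta)/2}$. Put
\begin{equation*}
E_0:=Q\setminus(Y+\overline{Q_{2\delta}}),\qquad E:=K+E_0.
\end{equation*}
We claim that $E_0-E_0=Q_{1-\delta}$. For $x\in Q_{1-\delta}$, the set $E_0\cap(E_0+x)$ is the box $Q\cap(Q+x)$ with six cubes of side $4\delta$ removed. If the box has a side of length at most $0.1$, it misses these cubes. Otherwise, its volume exceeds their total volume. This proves the claim. As $I\subseteq2\Z^d$, it follows that
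\begin{equation}\label{eq:EE}
E-E=(\Z^d\setminus I)+Q_{1-\delta}=\R^d\setminus(I+\overline{Q_\delta}).
\end{equation}

Let $p_y:=(-2\cos2\pi\vartheta_1)^{1/2}>0$ for $y\in\Z^d$, and $p_y:=1$ for all other $y\in Y$. We take $\mathcal V$ to be the closed span of $L^2(E)$ and the functions
\begin{equation*}
h_{\phi,u}:=\sum_{y\in Y}p_y\,u(y)\,T_y\phi,\qquad\phi\in C_c^\infty(Q_\delta),\quad\widehat u\in C_c^\infty(Q_{3/8}).
\end{equation*}
If $x\notin I+\overline{Q_\delta}$, the form at $(x,\omega)$ is nonzero already on $L^2(E)$, by \eqref{eq:EE}.

Now let $x\in n+\overline{Q_\delta}$ with $n\in I$. By \eqref{eq:EE} and the definition of $E_0$, the form vanishes whenever one of its arguments lies in $L^2(E)$. Distinct points of $Y$ are at least $0.3$ apart in the maximum norm. For $h=h_{\phi,u}$ and $h'=h_{\phi',u'}$, Poisson summation therefore gives
\begin{align*}
V_{h'}h(x,\omega)&=V_{\phi'}\phi(x-n,\omega)\sum_{y\in Y}p_y^2\,u(y)\overline{u'(y-n)}e^{-2\pi iy\cdot\omega}\\
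&=V_{\phi'}\phi(x-n,\omega)\sum_{a\in\Z^d}\beta(a)\,V_{u'}u(n,\omega-a).
\end{align*}
Here $\beta(a):=2\cos(2\pi a\cdot\vartheta)-2\cos(2\pi\vartheta_1)$ vanishes exactly on $\Gamma$. Only terms with $\omega-a\in Q_{3/4}$ contribute, so the form is zero for $\omega\in\Gamma+Q_{1/4}$.

If $\omega\notin\Gamma+\overline{Q_{1/2}}$, pick $a\in\Z^d\setminus\Gamma$ with $\omega-a\in\overline{Q_{1/2}}$. Let $\phi$ and $\widehat u$ be narrow bumps at $(x-n)/2$ and $(\omega-a)/2$. With $\phi':=\pi(x-n,\omega)^{-1}\phi$ and $u':=\pi(n,\omega-a)^{-1}u$, exactly one term survives, and it is nonzero.
\end{proof}

\begin{example}\label{ex:holes}\mbox{}
\begin{enumerate}[a)]
\item Let $I\subseteq2\Z^d\setminus\{0\}$ be any symmetric set with $\#(I\cap B_R)=o(R^d)$. There is a window that satisfies the hypothesis of \eqref{eq:main} and whose open zero set contains $(I\times\{\pm e_1\})+B_\delta$.
\item There is a window that does phase retrieval and whose ambiguity function vanishes on a nonempty open set that is invariant under a full-rank lattice in $\R^{2d}$.
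\end{enumerate}
\end{example}

\begin{proof}\mbox{}
\begin{enumerate}[a)]
\item Enumerate $\Z^d\setminus I$ as $(n_j)$. Build $K$ by successively adding pairs $t_j,t_j+n_j\in\Z^d$ that avoid $K'+I$, where $K'$ is the finite set chosen so far. This is possible because $I$ has density zero, and it gives $K-K=\Z^d\setminus I$. Apply Lemma \ref{lm:holes} with $1,\vartheta_1,\dots,\vartheta_d$ rationally independent, so that $\Gamma=\{\pm e_1\}$.
\item Let $D:=2+\sqrt d$, let $P\geq P(d,D)$ be a multiple of $4$, and put $n_0:=\frac P2e_1$. In $(\Z/P\Z)^d$, the set
\begin{equation*}
\{n_0\}\cup\{k\neq0:0\leq k_1<P/2\}
\end{equation*}
contains exactly one element of each pair $k,k+n_0$, so $n_0$ is not one of its differences. Every other element is a difference: use $\pm(n_0-k)$ if its first coordinate is nonzero, and the layer $k_1=1$ otherwise. The preimage $K\subseteq\Z^d$ of this set thus has $I=n_0+P\Z^d$.

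Choose a rational $\vartheta$ so close to the vector from a) that the full-rank lattice $\Lambda:=\{a\in\Z^d:a\cdot\vartheta\in\Z\}$ has no nonzero element shorter than $P$. Then $\Gamma=\pm e_1+\Lambda$. The window from Lemma \ref{lm:holes} has the required periodic zeros and satisfies $\ZZ(g)\subseteq(I\times\Lambda)+B_D$. It does phase retrieval by Theorem \ref{thm:pr}~c).\qedhere
\end{enumerate}
\end{proof}

\subsection{Supports of slowly growing measure}

One might hope that Theorem \ref{thm:up} has a version for the measure of $\{\tau\neq0\}$ itself, without passing to a neighbourhood. In fact, that measure can grow arbitrarily slowly. We adapt the correction method of Nazarov and Olevskii \cite{NO}, who constructed a function with support of finite measure and spectrum of density zero.

\begin{theorem}\label{thm:slow}
Let $\theta:[0,\infty)\to(0,\infty)$ be nondecreasing and unbounded. There are nonzero $f,h\in L^2(\R^d)$ such that $V_hf$ vanishes outside a set $S'\cup S''$, where
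\begin{equation*}
\vol S'<\infty\qquad\text{and}\qquad\vol\big((S''+B_1)\cap B_R\big)\leq\theta(R)\quad\text{for all }R>0.
\end{equation*}
\end{theorem}

\begin{proof}
\textit{Step 1: Atoms.} We use $\mathcal A(f,h)(x,\omega):=e^{\pi ix\cdot\omega}V_hf(x,\omega)$. Let $\varphi(t):=2^{d/4}e^{-\pi|t|^2}$ and $\varphi_p:=\pi(p)\varphi$. For $p=(p',p'')$, $q=(q',q'')$ and $z=(x,\omega)$, we have, up to a unimodular constant,
\begin{equation}\label{eq:atom}
\mathcal A(\varphi_p,\varphi_q)(z)=e^{\pi i((p''+q'')\cdot x-(p'+q')\cdot\omega)}e^{-\pi|z-(p-q)|^2/2}.
\end{equation}
We call this function an atom with centre $p-q$. Up to unimodular constants, the atoms are exactly the time-frequency shifts of $e^{-\pi|z|^2/2}$ on $\R^{2d}$.

Let $[\psi]$ be the infimum of $\sum_j|s_j|^{1/4}$ over all expansions $\psi=\sum_js_ja_j$ into atoms. This functional is subadditive and invariant under time-frequency shifts, and $\|\psi\|_\infty\leq[\psi]^4$. The Gaussian generates a Gabor frame with a Schwartz dual window \cite[Chapter 13]{Gro}. Hence $[\psi]^4$ is bounded by a continuous Schwartz seminorm of $\psi$. Using a smooth cutoff, we can therefore split any atom, for any $\rho\geq1$, as
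\begin{equation}\label{eq:split}
a=a'+a'',\qquad[a'']\leq Ce^{-\rho},
\end{equation}
where $a'$ is supported within distance $2\rho$ of the centre.

\textit{Step 2: Thinning one term.} Fix $b\in C_c^\infty(0,1)$ with integral one. For small $s\neq0$, let $\lambda:=|s|^{1/2}$, and let $D_s$ be the $1$-periodization of $\lambda^{-1}b(\cdot/\lambda)$. Its Fourier coefficients $\widehat{D_s}(k)=\widehat b(\lambda k)$ satisfy
\begin{equation*}
\widehat{D_s}(0)=1,\qquad\sum_k\big(|\widehat{D_s}(k)|+|\widehat{D_s}(k)|^{1/4}\big)\leq C/\lambda.
\end{equation*}
Apply \eqref{eq:split} with $\rho:=\log(1/|s|)$. If $|s|$ is small enough, then for every $N\geq1$,
\begin{equation}\label{eq:thin}
\begin{aligned}
\vol\supp\big(sa'D_s(N\omega_1)\big)&\leq C\lambda\rho^{2d}\leq|s|^{1/4},\\
[sa''D_s(N\omega_1)]&\leq C|s|^{3/4}\leq\tfrac18|s|^{1/4}.
\end{aligned}
\end{equation}

\textit{Step 3: Iteration.} Let $\sigma_n:=2^{-n}\sigma_0$ with $\sigma_0>0$ small. We construct finite linear combinations $f_n,h_n$ of the $\varphi_p$, and decompositions
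\begin{equation*}
\mathcal A(f_n,h_n)=\tau_n+\psi_n\qquad\text{with}\quad[\psi_n]<\sigma_n.
\end{equation*}
Start with $f_0=h_0=\varphi$. By \eqref{eq:split}, we can take $\tau_0$ to be compactly supported.

Given the $n$-th stage, write $\psi_n=\sum_{j=1}^ms_ja_j+\psi'$, where $s_j\neq0$, $a_j=\mathcal A(\varphi_{p_j},\varphi_{q_j})$, $\sum_j|s_j|^{1/4}<\sigma_n$ and $[\psi']<\sigma_n/8$. Put $s_{jk}:=s_j\widehat{D_{s_j}}(k)$, and choose $K\in\N$ with $\sum_j\sum_{|k|>K}|s_{jk}|^{1/4}<\sigma_n/8$. For an integer $N$ to be fixed below, let $N_j:=(K+1)^jN$. The numbers $kN_j$ with $0<|k|\leq K$ are then distinct nonzero multiples of $N$. With $y_{jk}:=(-kN_je_1,0)$, define
\begin{align*}
f_{n+1}&:=f_n+\sum_j\sum_{0<|k|\leq K}\gamma_{jk}|s_{jk}|^{1/2}\varphi_{p_j+y_{jk}},\\
h_{n+1}&:=h_n+\sum_j\sum_{0<|k|\leq K}|s_{jk}|^{1/2}\varphi_{q_j+y_{jk}}.
\end{align*}
By \eqref{eq:atom}, we can choose $\gamma_{jk}\in\T$ so that the two summands with index $(j,k)$ contribute $s_{jk}e^{2\pi ikN_j\omega_1}a_j$ to $\mathcal A(f_{n+1},h_{n+1})$. This gives
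\begin{equation*}
\mathcal A(f_{n+1},h_{n+1})=\tau_n+\sum_js_ja_jD_{s_j}(N_j\omega_1)+\Xi+\psi'',\qquad[\psi'']<\sigma_n/4,
\end{equation*}
where $\Xi$ collects all other new cross terms. It is a finite combination of atoms whose centres lie outside $B_{N/2}$ once $N$ is large. The number of these atoms and the moduli of their coefficients do not depend on $N$.

Split the sum over $j$ as in \eqref{eq:thin}. Split the atoms in $\Xi$ by \eqref{eq:split}, with a radius independent of $N$, so that their total remainder has $[\,\cdot\,]<\sigma_n/8$. Add the compactly supported parts to $\tau_n$ to obtain $\tau_{n+1}$. What is left satisfies $[\psi_{n+1}]<\sigma_n/2$.

The difference $\tau_{n+1}-\tau_n$ vanishes outside $S_n'\cup S_n''$. Here $\vol S'_n\leq\sigma_n$, and $S_n''$ is a finite union of balls with $\vol(S_n''+B_1)\leq M_n$ for some $M_n$ independent of $N$. As $N\to\infty$, the new summands become asymptotically orthogonal. The squared norms of $f_{n+1}-f_n$ and $h_{n+1}-h_n$ therefore tend to
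\begin{equation*}
\sum_j\sum_{0<|k|\leq K}|s_{jk}|\leq C\sum_j|s_j|^{1/2}\leq C\sigma_n^2.
\end{equation*}
Enlarging $C$, we fix $N$ so large that both norms are at most $C\sigma_n$, that $S_n''+B_1$ misses $B_{N/3}$, and that $\theta(N/3)\geq2^{n+1}M_n$. Then
\begin{equation*}
\vol((S_n''+B_1)\cap B_R)\leq2^{-n-1}\theta(R)\qquad\text{for all }R>0.
\end{equation*}

Since $\sigma_0$ is small, $f_n$ and $h_n$ converge in $L^2$ to nonzero functions $f$ and $h$. Moreover, $\tau_n\to\mathcal A(f,h)$ uniformly. The sets $S':=\supp\tau_0\cup\bigcup_nS_n'$ and $S'':=\bigcup_nS_n''$ have the required properties.
\end{proof}

\section{Concluding remarks}

Our results locate two thresholds for STFT phase retrieval on $\R^d$.
\begin{enumerate}[1)]
\item Counted in unit cubes, the critical growth of the open zero set is $R^d$. Slower growth guarantees phase retrieval, while growth of order $R^d$ does not.
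\item The decay conditions that guarantee the characterization by connectivity are exactly those with a divergent integral \eqref{eq:log}.
\end{enumerate}

Beyond the critical growth, size alone does not decide the question. The window in Example \ref{ex:sharp} fails with an open zero set of density zero, and the window in Example \ref{ex:holes}~b) succeeds with one of positive density. We have not obtained a geometric condition that is both necessary and sufficient for every window.

Two more specific questions remain. We do not know whether the logarithm in Theorem \ref{thm:up}~b) can be removed. We also do not know whether $\vol(\ZZ(g)\cap B_R)=o(R^d)$ suffices for phase retrieval. Theorem \ref{thm:slow} refutes the corresponding uncertainty principle, but it does not provide a window with a small open zero set containing $\{V_hf\neq0\}$.

\end{document}
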